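# The spectrum of spectrally negative Lévy processes killed by additive functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exit identities of a spectrally negative Lévy process killed by an additive functional involve two generalized scale functions. Both are entire in the discount rate, and their zeros are the eigenvalues of the Dirichlet and reflected problems on an interval of length $a$. We prove the Weyl law $\lambda_n\sim\Psi(\pm\pi n/a)$, where $\Psi$ is the characteristic exponent. For the reflected problem it holds for every nonzero Lévy measure and every additive functional, unless $a$ is a multiple of the largest jump size. For the Dirichlet problem it holds as soon as the Lévy measure has a positive density at $a$. Neither condition can be dropped. In the opposite direction, we show that one Dirichlet spectrum determines the unkilled process on the interval, and we characterize the finite lists that occur as spectra.

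MSC 2020 Subject Classifications: 60G51, 60J35, 60J55, 47A75.

## 1. Introduction

For a Lévy process without positive jumps, exit problems are solved by the scale functions $W^{(q)}$ and $Z^{(q)}$; see Kuznetsov et al. [10]. Li and Palmowski [15] extended these solutions to state-dependent killing, and Li and Zhou [16] to killing by finitely many local times. Noba and Pérez [17] then treated every positive co-natural additive functional.

All of these identities are Laplace transforms in time. To pass from them to the process at fixed times, one needs their singularities in $q$. These are the zeros of the scale functions, that is, the eigenvalues of the killed process.

Bertoin [1] studied the first eigenvalue. The asymptotics of the others are known in special cases. For stable processes they are zeros of Mittag-Leffler functions [19], and convolution perturbations of a fixed derivative are treated in [4, 5, 7]. On the half-line there are eigenfunction expansions for stable processes [9] and for processes with completely monotone jumps [11]. For symmetric processes, Weyl laws are obtained by self-adjoint methods [2, 8]. In our setting the generator is not normal, and the exponent need not be regularly varying. We know of no earlier result on the higher eigenvalues for a general Lévy measure, even without killing.

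In this paper we determine their asymptotics for arbitrary small jumps and arbitrary additive functionals (Theorem 4.1). They lie asymptotically on the curve $\Psi(\mathbb R)$, at the positions predicted by Weyl's law.

The proof compares the two sides of the curve $\psi(i\mathbb R)$, where $\psi$ is the Laplace exponent. On one side the scale functions grow exponentially. On the other they are small, and the difficulty is to bound them from below. We show that they are asymptotic there to a power of $q$. The power is given by the least number of jumps needed to cross the interval, and its coefficient does not vanish. Subharmonicity then converts these estimates into a count of zeros, as in Widom's work on Toeplitz matrices [21].

We then turn to the inverse problem. One Dirichlet spectrum determines the process on the interval (Theorem 4.2). Results of this kind are due to Buterin [4, 5] and Ignatyev [7] when the principal part of the operator is prescribed. Here it is unknown, and our argument is modelled on Simon's local uniqueness theorem [20].

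Theorem 4.3 characterizes the finite spectra. It is an analogue for Lévy processes of the theorem of Boyle and Handelman on nonnegative matrices [3]. Its proof uses fractional powers of the characteristic function, an idea found for matrices in the work of Laffey, Loewy and Šmigoc [12, 13]. The same construction gives processes with stable-like small jumps whose eigenvalues are all real, so that Weyl's law fails (Theorem 4.4).

Sections 2 and 3 fix the notation and define the spectra. The results are stated in Section 4. Section 5 contains the estimates and the construction, and Section 6 completes the proofs. Two elementary lemmas are proved in the Appendix.

## 2. Preliminaries

### 2.1. Spectrally negative Lévy processes

Let $X$ be a Lévy process with no positive jumps which is not the negative of a subordinator. Put $\mathbb H=\{\operatorname{Re}\theta>0\}$. The Laplace exponent of $X$ is
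$$
\psi(\theta)=\gamma\theta+\frac{\sigma^2\theta^2}{2}+\int_{(0,\infty)}\big(e^{-\theta y}-1+\theta y1_{\{y<1\}}\big)\Pi(dy),\qquad \theta\in\overline{\mathbb H},
$$
so that $\Pi$ records the absolute sizes of the jumps. We write
$$
\Psi(\xi)=-\psi(i\xi),\qquad R=\sup\operatorname{supp}\Pi\le\infty,
$$
and $\Phi$ for the right inverse of $\psi$. Set $\beta=1/\mathbf d$ if $X$ has bounded variation and drift $\mathbf d$, and $\beta=0$ otherwise. Then $\Phi(q)/q\to\beta$ as $q\to\infty$.

### 2.2. Scale functions

The following facts can be found in [10]. For $q\in\mathbb C$, the function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. With $W=W^{(0)}$,
$$
W^{(q)}(0)=\beta,\qquad W^{(q)}=\sum_{j\ge0}q^jW^{*(j+1)},\qquad Z^{(q)}(x)=1+q\int_0^xW^{(q)}(y)\,dy .
$$
Let $\tau_y^+$ and $\tau_y^-$ be the first passage times above and below $y$. For $q\ge0$ and $0\le x\le y$,
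$$
\mathbb E_x\big[e^{-q\tau_y^+};\tau_y^+<\tau_0^-\big]=W^{(q)}(x)/W^{(q)}(y).\tag{2.1}
$$
For $q>0$ and $x\ge0$,
$$
0\le \Phi'(q)e^{\Phi(q)x}-W^{(q)}(x)\le\Phi'(q).\tag{2.2}
$$
Indeed, for $x>0$ the middle term is $\Phi'(q)$ times the Laplace transform of the hitting time of $-x$.

We also use a classical fact; see [20, Appendix 2].

**Lemma 2.1.** *If the Laplace transform of $h$ is $O(\theta^Ne^{-a\theta})$ for some $N$ as $\theta\to+\infty$, then $h=0$ almost everywhere on $[0,a]$.*

## 3. Additive functionals and their spectra

Fix $a>0$. Let $A$ be a positive co-natural additive functional (PcNAF) of $X$. By [17], $A$ is a mixture of local times with respect to a Radon measure $\nu$, and every Radon measure arises in this way.

If $\beta=0$, put $\mu=\nu$. Otherwise, let $\mu$ be obtained from $\nu$ by replacing each atom of mass $s$ with one of mass $\mathbf d(1-e^{-s/\mathbf d})$. We use only that $\mu[0,a]<\infty$ and that
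$$
m(x):=(1-\beta\mu\{x\})^{-1}
$$
is positive and bounded on $[0,a]$.

The generalized scale functions $W^{(q)}_\mu$ and $Z^{(q)}_\mu$ are the unique bounded solutions of
$$
F(x)=h(x)+\int_{[0,x]}W^{(q)}(x-y)F(y)\,\mu(dy),\qquad x\in[0,a],\tag{3.1}
$$
with $h=W^{(q)}$ and $h=Z^{(q)}$ respectively [17, Proposition 4.1]. For $q\geq0$ the solution is nonnegative, so it dominates, and hence equals, its Neumann series. The terms of this series have nonnegative Taylor coefficients in $q$. Thus both solutions are entire in $q$, with nonnegative coefficients.

By [17, Theorem 4.1],
$$
\mathbb E_x\big[e^{-q\tau_a^+-A_{\tau_a^+}};\tau_a^+<\tau_0^-\big]=W_\mu^{(q)}(x)/W^{(q)}_\mu(a).
$$
The resolvent in [17, Theorem 4.3] has the same denominator. For the process reflected at $0$, the function $Z_\mu^{(q)}$ takes the place of $W_\mu^{(q)}$; see [18] for $A=0$ and [15] for absolutely continuous $A$. Accordingly, we call
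$$
\{\lambda:W^{(-\lambda)}_\mu(a)=0\}\qquad\text{and}\qquad\{\lambda:Z^{(-\lambda)}_\mu(a)=0\}
$$
the *Dirichlet spectrum* and the *reflected spectrum* on $(0,a)$. Each point is repeated according to the order of the zero. Both spectra are invariant under complex conjugation.

## 4. Main results

### 4.1. The Weyl law

**Theorem 4.1.** *Let $A$ be any PcNAF and let $\Lambda$ be one of the two spectra on $(0,a)$. Assume one of the following.*

*(a) $\Lambda$ is the reflected spectrum, $\Pi\ne0$, and $a\notin\{R,2R,\dots\}$.*

*(b) $\Lambda$ is the Dirichlet spectrum, and $\Pi$ has a density on some interval $(a-\varepsilon,a)$ with a finite positive limit at $a$.*

*(c) $\Lambda$ is the Dirichlet spectrum, $0<R<a$, $a\notin\{2R,3R,\dots\}$, and $\Pi$ has a density which is continuous and positive on $(0,R]$.*

*(d) $\psi$ is regularly varying at infinity with index $2$, as happens when $\sigma\neq0$.*

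*Then $\Lambda$ is infinite, and it can be enumerated so that, for suitable signs $\epsilon_n\in\{-1,1\}$,*
$$
\lim_{n\to\infty}\frac{\lambda_n}{\Psi(\epsilon_n\pi n/a)}=1 .
$$

If the jumps are unbounded, (a) holds for every $a$. In (a) and (b) the small jumps are arbitrary: their intensity may be atomic or singular, and their index may oscillate between $1$ and $2$. We do not settle the Dirichlet problem for a general singular Lévy measure.

**Remark 4.1.** The restriction on $a$ in (a) cannot be dropped. Take $A=0$, unit drift, and jumps at rate one of size $1-(T\wedge\frac13)$, where $\mathbb P(T>t)=(1-e^{-t})/t$. Then $R=1$, and any two jumps add up to more than $1$. Expanding $1/(\psi-q)$ in the jumps gives
$$
\begin{aligned}
Z^{(q)}(1)&=1+q\int_0^1e^{(q+1)t}\big(1-t\,\Pi(0,1-t]\big)dt\\
&=e^{q/3}\Big(1+\frac{q}{q+1}\big(e^{1+2q/3}-e^{1/3}\big)\Big).
\end{aligned}
$$
For $a=1$ we get $|\lambda_n|\sim3\pi n/2$, whereas $|\Psi(\pi n)|\sim\pi n$.

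### 4.2. The inverse problem

In the next three theorems $A=0$.

**Theorem 4.2.** *Suppose that $X$ and $\tilde X$ have the same Dirichlet spectrum on $(0,a)$, and that $\beta=\tilde\beta$. Then there is $\theta_0\in\mathbb R$ such that*
$$
\tilde W^{(q)}(x)=e^{\theta_0x}W^{(q)}(x),\qquad x\in[0,a],\ q\in\mathbb C .
$$
*Moreover $\tilde\sigma^2=\sigma^2$, and $\tilde\Pi(dy)=e^{\theta_0y}\Pi(dy)$ on $(0,a)$.*

The condition $\beta=\tilde\beta$ is automatic for processes of unbounded variation. The factor $e^{\theta_0x}$ does not move the zeros, so it cannot be recovered.

**Theorem 4.3.** *A finite nonempty list $\lambda_1,\dots,\lambda_n$ is the Dirichlet spectrum on $(0,a)$ of some spectrally negative Lévy process if and only if:*

*(a) it is invariant under complex conjugation;*

*(b) after reordering, $\lambda_1>0$ and $\operatorname{Re}\lambda_j>\lambda_1$ for all $j\ge2$;*

*(c) $\sum_je^{-\lambda_jt}>0$ for all $t>0$.*

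**Theorem 4.4.** *For every $\alpha\in(1,2)$ there is a spectrally negative Lévy process with $\psi(\theta)\sim\theta^\alpha$ whose Dirichlet spectrum on $(0,1)$ is real and simple, and satisfies*
$$
\lambda_n\sim\Big(\frac{\pi n}{\sin(\pi/\alpha)}\Big)^{\alpha}.
$$
*Its Lévy measure has a continuous positive density on $(0,1)$, which tends to zero at $1$.*

For this process and every $a<1$, Theorem 4.1(b) gives $\lambda_n\sim e^{\pm i\pi(2-\alpha)/2}(\pi n/a)^\alpha$. At $a=1$ both the direction and the constant change. So the positivity in Theorem 4.1(b) cannot be dropped.

## 5. Some preliminary results

In Sections 5.1–5.3, the letters $c$ and $C$ denote positive constants that do not depend on the scale parameter $t$.

### 5.1. Scaling limits of the exponent

Let $\mathcal F$ be the set of continuous functions $f$ on $\overline{\mathbb H}$, analytic in $\mathbb H$, such that $f(0)=0$, $f(1)=1$ and $f'$ is a Bernstein function. The next lemma is proved in Appendix A.

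**Lemma 5.1.** *The set $\mathcal F$ is compact for locally uniform convergence on $\overline{\mathbb H}$. Each $f\in\mathcal F$ is injective on $\overline{\mathbb H}$ unless $f(\theta)=\theta^2$, and $\operatorname{Im}f(i\xi)\ge0$ for $\xi\ge0$. Uniformly in $f\in\mathcal F$,*
$$
|f(\theta)|\ge c|\theta|\quad(|\theta|\ge1),\qquad |f'(\theta)|\le C\,\frac{1+|f(\theta)|}{1+|\theta|}\quad(\theta\in\overline{\mathbb H}).\tag{5.1}
$$

Fix a small $\delta>0$. Let $g$ be the restriction of $\Pi$ to $(\delta,\infty)$, and let $|g|$ be its mass. Define
$$
\psi_0(\theta)=\psi(\theta)-\int(e^{-\theta y}-1)g(dy),\qquad r=\psi_0(t),\qquad f_t(\theta)=\psi_0(t\theta)/r .
$$
The function $\psi_0$ is entire, and $\psi-\psi_0$ is bounded on $\overline{\mathbb H}$.

If $\beta>0$, we take $\delta$ so small that $\psi_0'(0)>0$, and then $f_t\in\mathcal F$. If $\beta=0$, then $t=o(r)$. Removing the term $\psi_0'(0)\theta$ shows in this case that $f_t(\theta)=(1+o(1))\tilde f_t(\theta)+o(1)\theta$ with $\tilde f_t\in\mathcal F$.

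In both cases, for large $t$, the function $f_t$ satisfies (5.1) and $ct\le r\le Ct^2$. Every sequence $t\to\infty$ has a subsequence along which $f_t$ converges to some $f\in\mathcal F$. We call such a subsequence *admissible*, and set
$$
\Gamma=f(i\mathbb R),\qquad\Omega=f(\mathbb H).
$$

Throughout Sections 5.2 and 5.3, $t$ runs along an admissible sequence, and
$$
q=q(t),\qquad q/r\to z\notin\Gamma,\qquad p=q+|g|.
$$
Since $0\in\Gamma$, we have $|p|\asymp|q|\asymp r$.

### 5.2. The scale functions of the small jumps

Let $w$ and $Z_0=1+p\int_0^\cdot w$ be the $p$-scale functions associated with $\psi_0$.

**Lemma 5.2.** *(i) Let $z=f(\zeta)$ with $\zeta\in\mathbb H$. There is a root $\theta_t$ of $\psi_0=p$ such that $\theta_t/t\to\zeta$, $|\psi_0'(\theta_t)|\asymp r/t$ and $1/\psi_0'(\theta_t)\to\beta$. The functions*
$$
\psi_0'(\theta_t)e^{-\theta_tx}w(x)\qquad\text{and}\qquad p^{-1}\theta_t\psi_0'(\theta_t)e^{-\theta_tx}Z_0(x)
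$$
*are uniformly bounded. They tend to $1$ for every $x>0$, and also for $x=0$ if $\beta>0$.*

*(ii) Let $z\notin\Omega$, and put $\kappa=(\log r)/(4\delta)$. Then, for every $\eta>0$,*
$$
|w(x)|\le Ce^{-\kappa x},\qquad\int_0^\infty|w|\le\frac Cr,\qquad r\int_\eta^\infty|w|\to0,\qquad\int_0^\infty w=-\frac1p .
$$
*Consequently $|Z_0(x)|\le C\min(1,re^{-\kappa x})$.*

*Proof.* Put $M=1/(\psi_0-p)$. Since $z\notin\Gamma$, (5.1) gives $|f_t(i\xi)-p/r|\ge c(1+|f_t(i\xi)|)$ for all real $\xi$. Hence
$$
|M(i\xi)|\le\frac{C}{r(1+|\xi|/t)},\qquad|M'(i\xi)|\le\frac{C}{rt(1+|\xi|/t)^2}.\tag{5.2}
$$
By (5.1) and Hurwitz's theorem, $M$ has no pole in $\overline{\mathbb H}$ in case (ii). In case (i) it has exactly one. This pole $\theta_t$ is simple, $\theta_t/t\to\zeta$, and $t\psi_0'(\theta_t)/r\to f'(\zeta)\ne0$. If $\beta>0$, then $f(\theta)=\theta$ and $r/t\to\mathbf d$. If $\beta=0$, then $t/r\to0$. In both cases $1/\psi_0'(\theta_t)\to\beta$.

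The Laplace transform of $xw(x)$ is $-M'$, which is $O(|\theta|^{-2})$ at infinity in $\overline{\mathbb H}$. Moving the inversion contour to the imaginary axis and using (5.2), we obtain
$$
\Big|w(x)-1_{\{z\in\Omega\}}\frac{e^{\theta_tx}}{\psi_0'(\theta_t)}\Big|\le\frac{C}{rx},\qquad x>0.\tag{5.3}
$$
Also, $|w|$ is at most the $|p|$-scale function of $\psi_0$. By (2.2),
$$
|w(x)|\le Ct/r,\qquad 0\le x\le1/t.\tag{5.4}
$$

(i) The claims about $w$ follow from (5.3) and (5.4). Integrating these bounds gives
$$
Z_0(x)=\frac{p\,e^{\theta_tx}}{\theta_t\psi_0'(\theta_t)}+O\big(1+\log^+(tx)\big).
$$
The coefficient of the exponential tends to $z/(\zeta f'(\zeta))\neq0$, which equals $1$ if $\beta>0$. This proves the claims about $Z_0$.

(ii) By Plancherel's theorem and (5.2), $\int_0^\infty x^2|w|^2dx\le C/(r^2t)$. The Cauchy–Schwarz inequality yields
$$
\int_\eta^\infty|w|\le\frac{C}{r\sqrt{\eta t}} .
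$$
Taking $\eta=1/t$ and using (5.4), we get $\int|w|\le C/r$. It follows that $\int w=M(0)=-1/p$, and therefore $Z_0(x)=-p\int_x^\infty w$.

It remains to prove the exponential bound. Let $-\kappa\le\operatorname{Re}\theta\le0$ and $\xi=\operatorname{Im}\theta$. On this strip $|\psi_0''|\le Ce^{\kappa\delta}=Cr^{1/4}$, so
$$
|\psi_0'(\theta)-\psi_0'(i\xi)|\le C\kappa r^{1/4}.
$$
By (5.1), $|\psi_0'(i\xi)|\le C|\psi_0(i\xi)-p|/t$. Since $\kappa/t\to0$ and $\kappa^2r^{-3/4}\to0$, we obtain, uniformly in the strip,
$$
|\psi_0(\theta)-\psi_0(i\xi)|=o\big(|\psi_0(i\xi)-p|\big).
$$
Thus $M$ has no pole in the strip, and there
$$
|M'(\theta)|\le4|M'(i\xi)|+C\kappa r^{1/4}|M(i\xi)|^2 .
$$
By (5.2) and $t\le Cr$, the integral of the right side over $\xi$ is at most $Cr^{-1/2}$. Moving the contour to $\operatorname{Re}\theta=-\kappa$ gives
$$
|w(x)|\le Cr^{-1/2}x^{-1}e^{-\kappa x}.
$$
This suffices for $x\ge1/\kappa$. For smaller $x$ we use $|w|\le Ct/r\le C$, which follows from (5.3) and (5.4). ∎

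### 5.3. Asymptotics of the generalized scale functions

We need the following form of Gronwall's inequality, proved in Appendix B.

**Lemma 5.3.** *Let $v(0)=\beta$ and $|v|\le C_0$ on $[0,a]$. Suppose that $H$ is bounded and $H(x)=h(x)+\int_{[0,x]}v(x-y)H(y)\mu(dy)$. Then*
$$
|H(x)|\le C\Big(|h(x)|+\int_{[0,x)}|h|\,d\mu\Big),
$$
*where $C$ depends only on $C_0$, $\beta$ and $\mu$.*

Let $Sh$ be the solution of this equation with $v=w$. It is given by its Neumann series, as in Section 3. Put
$$
Gh=S(w*h),\qquad\|h\|_\rho=\sup_{x\in[0,a]}e^{-\rho x}|h(x)| .
$$
By Lemma 5.3, if $\|w\|_\rho\le C$, then $S$ is bounded for $\|\cdot\|_\rho$, uniformly in $t$.

In the Dirichlet case, let $F=W_\mu^{(q)}$ and $F_0=Sw$, both extended by $0$ to the negative half-line. In the reflected case, let $F=Z^{(q)}_\mu$ and $F_0=SZ_0$, both extended by $1$. In either case write
$$
D(q)=F(a),\qquad g*F(x)=\int F(x-y)\,g(dy).
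$$
We have $\psi-q=\psi_0-p+\int e^{-\theta y}g(dy)$. Hence, on $[0,\infty)$,
$$
W^{(q)}+w*(g*W^{(q)})=w,\qquad Z^{(q)}+w*(g*Z^{(q)})=Z_0,
$$
where $Z^{(q)}=1$ on the negative half-line. Applying the same operation to (3.1) gives
$$
F=F_0-G(g*F)\quad\text{on }[0,a].\tag{5.5}
$$

**Proposition 5.1.** *If $z=f(\zeta)\in\Omega$, then $D(q)\ne0$ for large $t$, and $t^{-1}\log|D(q)|\to a\operatorname{Re}\zeta$.*

*Proof.* Let $c_t=\psi_0'(\theta_t)$ in the Dirichlet case, and $c_t=\theta_t\psi_0'(\theta_t)/p$ in the reflected case. Then $\log|c_t|=o(t)$.

The function $H_t(x)=c_te^{-\theta_tx}F_0(x)$ solves the equation of Lemma 5.3. Its forcing term is one of the two functions in Lemma 5.2(i). Its kernel $e^{-\theta_tx}w(x)$ is $O(t/r)$ and tends to $\beta$ pointwise. In particular, $H_t$ is uniformly bounded.

If $\beta=0$, it follows at once that $H_t(a)\to1$. If $\beta>0$, let $Y\ge1$ solve $Y(x)=1+\beta\int_{[0,x]}Y\,d\mu$. Then $H_t-Y$ solves the same equation as $H_t$, with a forcing term that tends to zero pointwise and boundedly. By Lemma 5.3, $H_t(a)\to Y(a)$.

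Now take $\rho=\operatorname{Re}\theta_t\asymp t$. We have
$$
\|G(g*F)\|_\rho\le C\int_0^ae^{-\rho y}|g*F(y)|\,dy\le C\big(e^{-\rho\delta}+\rho^{-1}\big)\|F\|_\rho .
$$
The term $\rho^{-1}$ arises only in the reflected case, where $\|F\|_\rho\ge F(0)\ge1$. By (5.5),
$$
\|F-F_0\|_\rho=o(\|F_0\|_\rho)=o(1/|c_t|).
$$
Therefore $c_te^{-a\theta_t}D(q)$ has a nonzero limit. ∎

For the next result, assume (a), (b) or (c) of Theorem 4.1. If $R\ge a$, put $k=1$ and read $(k-1)R$ as $0$. Otherwise put $k=\lceil a/R\rceil$.

In cases (a) and (c), set $\varepsilon=a-(k-1)R>0$. In case (b), take $\varepsilon<a/2$ such that the density is bounded on $(a-\varepsilon,a)$. We choose
$$
\delta<\min\Big(R,\frac{\varepsilon}{4(k+4)}\Big),\qquad\text{so that}\qquad e^{-\kappa\varepsilon}\le r^{-k-4}.
$$

**Proposition 5.2.** *Let $z\notin\Omega\cup\Gamma$. In case (a), $q^kD(q)$ has a finite nonzero limit. In cases (b) and (c), the same is true of $q^{k+1}D(q)$.*

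*Proof.* (i) For a bounded function $h$ on $(-\infty,a]$, let
$$
\mathcal K_th=-qG(g*h)\ \text{ on }[0,a],\qquad \mathcal K_th=0\ \text{ on }(-\infty,0).
$$
By Lemmas 5.2(ii) and 5.3, the functions $F_0$ and the operators $\mathcal K_t$ are uniformly bounded in the supremum norm. So (5.5) gives
$$
D(q)=\sum_{j\ge0}q^{-j}\mathcal K_t^jF_0(a).\tag{5.6}
$$
Consider the norm $\sup_{x\le a}e^{\kappa x}|h(x)|$. In it, $F_0$ has size $O(r)$, the operator $G$ has norm $O(1)$, and convolution with $g$ has norm at most $|g|e^{\kappa R}$. Hence each term of (5.6) with $j<k$ is
$$
O\big(re^{-\kappa(a-jR)}\big)=O(r^{-k-3}).
$$

(ii) Let $(h_t)$ be uniformly bounded. We say that it *converges from the left at $y$* if $h_t(y_t)$ has one and the same limit for all $y_t<y$ with $y_t\to y$. We write $h_t\Rightarrow h$ if this holds at every $y\le a$, with limit $h(y)$. By dominated convergence, $h_t\Rightarrow h$ implies $g*h_t\Rightarrow g*h$.

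Suppose that $u_t$ converges from the left at $y\in(0,a]$ to a number $u$. By Lemma 5.2(ii), $-qw$ is an approximate identity carried by $(0,\infty)$. Hence $-q(w*u_t)(y_t)\to u$ whenever $y_t\le y$ and $y_t\to y$.

Now consider the equation that defines $-qGu_t=S(-qw*u_t)$, evaluated at $y_t$. The solution is uniformly bounded and $|w(x)|\le Ce^{-\kappa x}$. By dominated convergence, the part of the integral over $[0,y)$ tends to zero. Only a possible atom at $y$ remains, and only if $y_t=y$. Therefore
$$
-qGu_t\text{ converges from the left at $y$ to }u,\qquad -qGu_t(y)\to m(y)u.\tag{5.7}
$$
In particular, if $h_t\Rightarrow h$, then
$$
\mathcal K_th_t\Rightarrow\mathcal Kh:=1_{(0,a]}\,(g*h),\qquad\mathcal K_th_t(a)\to m(a)\,\mathcal Kh(a).\tag{5.8}
$$

(iii) In case (a), the weighted bound in step (i) gives $F_0\Rightarrow1_{(-\infty,0]}$. The terms of (5.6) with $j>k$ add up to $O(r^{-k-1})$. By (5.8), and since $(k-1)R<a$,
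$$
q^kD(q)\to m(a)\,g^{*k}[a,\infty).
$$
The limit is positive because $kR>a$.

(iv) In the Dirichlet case $|F_0(x)|\le Ce^{-\kappa x}$, so $F_0\Rightarrow0$. By (5.8), $\mathcal K_t^{k+1}F_0(a)\to0$. Thus (5.6) gives
$$
q^{k+1}D(q)=q\,\mathcal K_t^kF_0(a)+o(1).
$$
We have $F_0(0)=\beta m(0)$ and $\int_{(0,a]}|F_0|\,d\mu\to0$. The equation defining $F_0$ therefore shows that
$$
\|F_0-m(0)w\|_{L^1[0,a]}=o(1/r).
$$
So $-qF_0/m(0)$ is also an approximate identity carried by $(0,\infty)$.

In case (b), let $\varrho$ be the density near $a$. Split $g$ into its parts $g_1,g_2,g_3$ on $(\delta,a-\varepsilon]$, $(a-\varepsilon,a)$ and $[a,\infty)$.

The function $g_3*F_0$ vanishes below $a$, so it does not contribute. The weighted bound gives $|G(g_1*F_0)(a)|\le Ce^{-\kappa\varepsilon}$, which is negligible. Finally, $-qg_2*F_0$ is uniformly bounded and converges from the left at $a$ to $m(0)\varrho(a-)$. By (5.7),
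$$
q^2D(q)\to-m(0)m(a)\varrho(a-)\ne0 .
$$

In case (c), $g$ has a bounded density $\varrho$ with left limits, and $-qg*F_0\Rightarrow m(0)\varrho(\cdot\,-)$. By (5.7) and (5.8),
$$
q^{k+1}D(q)\to-m(0)m(a)\int\varrho\big((a-y)-\big)\,g^{*(k-1)}(dy).
$$
The integral is positive. Indeed, $(k-1)R$ lies in the support of $g^{*(k-1)}$, and $\varrho$ is continuous and positive at $a-(k-1)R\in(\delta,R)$. ∎

### 5.4. Processes with a prescribed spectrum

By (2.2), a primitive of $q\mapsto aW^{(q)}(a)$ is close to $e^{a\Phi(q)}$. This suggests how to build a process from an entire function.

Let $\alpha\in[1,2)$, and let $E$ be an entire function which is real on $\mathbb R$. Assume that:

- $\log E(q)\sim aq^{1/\alpha}$ as $|q|\to\infty$, uniformly in every sector $|\arg q|\le\omega<\pi$;
- $|E(q)|\le Ce^{-c|q|^{1/\alpha}}$ in some sector around the negative half-line.

Let $\psi_*$ be the inverse function of $a^{-1}\log E$ near $+\infty$. Put
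$$
\ell(x)=-\frac1{2\pi i}\int_{\mathcal C}E(q)^{x/a}\,dq,\qquad x>0.\tag{5.9}
$$
Here $\mathcal C$ runs from $\infty e^{-i\omega}$ to $\infty e^{i\omega}$, with $\alpha\pi/2<\omega<\pi$, and leaves all zeros of $E$ on its left.

**Lemma 5.4.** *Suppose that $\ell\ge0$ on $(0,a)$. Then there are $b_0,b_1\in\mathbb R$ such that*
$$
\psi_1(\theta):=b_0+b_1\theta+\int_0^a(e^{-\theta x}-1+\theta x)\frac{\ell(x)}x\,dx=\psi_*(\theta)+O(e^{-a\theta}),\qquad\theta\to+\infty.
$$
*If $\theta_1,\lambda_0\in\mathbb R$ satisfy $\psi_1(\theta_1)\le\lambda_0$, then*
$$
\psi(\theta)=\psi_1(\theta+\theta_1)-\lambda_0+\big(\lambda_0-\psi_1(\theta_1)\big)e^{-2a\theta}
$$
*is the Laplace exponent of a spectrally negative Lévy process, and*
$$
W^{(q)}(a)=a^{-1}e^{-a\theta_1}E'(q+\lambda_0).
$$

*Proof.* Fix $\omega'\in(\pi/2,\pi/\alpha)$, and let $\Sigma=\{|\arg(\theta-\theta_*)|\le\omega'\}$ with $\theta_*$ large. Apply Rouché's theorem in discs centred at $\theta^\alpha$ with radius a small multiple of $|\theta|^\alpha$. It shows that $\psi_*$ extends analytically to a sector slightly larger than $\Sigma$, with $\psi_*(\theta)\sim\theta^\alpha$. Hence $\psi_*''=O(|\theta|^{\alpha-2})$ on $\Sigma$.

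By Cauchy's formula, a function $\Theta$ that is analytic on $\Sigma$ and $O(|\theta|^{-s})$, with $s>0$, is the Laplace transform of
$$
x\mapsto\frac1{2\pi i}\int_{\partial\Sigma}e^{\theta x}\Theta(\theta)\,d\theta .
$$
This function is continuous on $(0,\infty)$ and integrable near $0$.

Take $\Theta=\psi_*''$. Integrating by parts and substituting $q=\psi_*(\theta)$, we find that the function above is $x\ell(x)$. Two integrations in $\theta$ give
$$
\psi_*(\theta)=\psi_1(\theta)+\int_a^\infty e^{-\theta x}\frac{\ell(x)}x\,dx ,
$$
which is the first claim. The function $\psi$ has the Lévy–Khintchine form, vanishes at $0$ and tends to $+\infty$. So it is a Laplace exponent of the required kind.

Next fix $q$, enlarge $\theta_*$ so that $|\psi_*|>2|q|$ on $\Sigma$, and take $\Theta=1/(\psi_*-q)$. Since $E(\psi_*(\theta))=e^{a\theta}$, the inverse transform at $x=a$ equals
$$
\frac1{2\pi i\,a}\int_{\psi_*(\partial\Sigma)}\frac{E'(p)}{p-q}\,dp=\frac{E'(q)}a .
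$$
Here we closed the contour on the left, where $E'$ decays. Finally,
$$
\psi(\theta)-q=\psi_*(\theta+\theta_1)-(q+\lambda_0)+O(e^{-a\theta}).
$$
By Lemma 2.1 and continuity, the inverse transforms of the two reciprocals agree on $(0,a]$. This gives the formula for $W^{(q)}(a)$. ∎

## 6. Proof of the main results

### 6.1. Proof of Theorem 4.1

(i) Fix an admissible sequence, and consider the subharmonic functions
$$
u_t(z)=t^{-1}\log|D(rz)| .
$$
They are locally uniformly bounded above. Indeed, $|D(rz)|\le D(rN)$ for $|z|\le N$, and Proposition 5.1 applies at $N\in\Omega$.

In case (d), $f(\theta)=\theta^2$ and $\Omega\cup\Gamma=\mathbb C$. In the other cases Proposition 5.2 applies outside $\Omega\cup\Gamma$, and $\log r=o(t)$. So, in all cases, $u_t$ converges pointwise off $\Gamma$ to
$$
u=a\operatorname{Re}f^{-1}\ \text{ on }\Omega,\qquad u=0\ \text{ elsewhere}.
$$
The curve $\Gamma$ has zero area. A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [6, Theorem 4.1.9]. Hence $u_t\to u$ in $L^1_{\rm loc}$.

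Let $\chi\in C_c^\infty(\mathbb C)$. The Riesz measure of $\log|D|$ counts the zeros of $D$. By the change of variables $z=f(\theta)$ and Green's formula,
$$
\frac1t\sum_{D(q)=0}\chi(q/r)\longrightarrow\frac a{2\pi}\int_{\mathbb H}\operatorname{Re}\theta\;\Delta(\chi\circ f)=\frac a{2\pi}\int_{\mathbb R}\chi(f(i\xi))\,d\xi .\tag{6.1}
$$
This extends to continuous $\chi$ with compact support. The two propositions also exclude outliers: if $D(q)=0$ and $q/r\to z$, then $z\in\Gamma$.

(ii) For a zero $q$, let $q^*$ be whichever of $q$ and $\bar q$ lies in the closed upper half-plane. Let $\xi(q)$ minimize $|q^*-\psi_0(i\xi)|$ over $\xi\ge0$.

Suppose that $q/r\to z$ along an admissible sequence. By step (i) and Lemma 5.1, $z^*=f(i\xi_0)$ for a unique $\xi_0\ge0$. The minimum is then $o(r)$. By (5.1) and the injectivity of $f$ on $i[0,\infty)$, it follows that $\xi(q)/t\to\xi_0$. Choosing $t$ so that $r=|q|$, we deduce that
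$$
q^*/\psi_0(i\xi(q))\to1\qquad\text{as $|q|\to\infty$ through the zeros of $D$.}\tag{6.2}
$$
In particular, $\xi(q)/t$ is bounded if and only if $q/r$ is.

Let $h\in C_c[0,\infty)$, and choose $\chi\in C_c(\mathbb C)$ with $\chi(f(\pm i\xi))=h(\xi)$ for $\xi\geq0$. By the preceding paragraph, $\chi(q/r)-h(\xi(q)/t)\to0$ uniformly over the zeros. By (6.1), only $O(t)$ zeros contribute. Hence
$$
\frac1t\sum_{D(q)=0}h(\xi(q)/t)\to\frac a\pi\int_0^\infty h(\xi)\,d\xi .
$$
Every sequence has an admissible subsequence, so $\#\{q:\xi(q)\le t\}\sim at/\pi$ as $t\to\infty$.

(iii) Enumerate the zeros $q_n$ so that $\xi(q_n)$ is nondecreasing. Then $\xi(q_n)\sim\pi n/a$. By compactness, $\psi_0(i\xi(q_n))/\psi_0(i\pi n/a)\to1$. Since $\psi-\psi_0$ is bounded, (6.2) gives $q_n^*\sim\psi(i\pi n/a)$. The theorem follows with $\lambda_n=-q_n$. ∎

### 6.2. Proof of Theorem 4.2

Let $D(q)=W^{(q)}(a)$. By (2.2), as $q\to+\infty$,
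$$
\log D(q)=a\Phi(q)+O(\log q),\qquad\int_1^qD(s)\,ds=a^{-1}e^{a\Phi(q)}+O(q).\tag{6.3}
$$
Thus $D$ has exponential type, and $q^{-1}\log D(q)\to a\beta$. Since $\beta=\tilde\beta$, Hadamard's theorem gives $\tilde D=e^{a\theta_0}D$ for some real $\theta_0$. By (6.3),
$$
\tilde\Phi(q)=\Phi(q)+\theta_0+O\big(qe^{-a\Phi(q)}\big).
$$
Put $q=\psi(\theta-\theta_0)=O(\theta^2)$ and apply $\tilde\psi$, whose derivative is $O(\theta)$. We get
$$
\tilde\psi(\theta)=\psi(\theta-\theta_0)+O(\theta^3e^{-a\theta}).\tag{6.4}
$$
The identity for the scale functions now follows from Lemma 2.1.

The function $\psi(\theta)/\theta^3$ is the Laplace transform of a function with value $\sigma^2/2$ at $0$ and third derivative $\Pi$ on $(0,\infty)$. The same holds for $\psi(\theta-\theta_0)/\theta^3$, with $e^{\theta_0y}\Pi(dy)$ in place of $\Pi$. Dividing (6.4) by $\theta^3$ and applying Lemma 2.1 proves the last assertion. ∎

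### 6.3. Proof of Theorem 4.3

Write $P(q)=\prod_j(q+\lambda_j)$ and $T(t)=\sum_je^{-\lambda_jt}$.

(i) *Necessity of (a) and (c).* Condition (a) is clear. By (6.3) and Hadamard's theorem, $D(q)=Ce^{a\beta q}P(q)$. Since $D$ grows faster than any polynomial, $\beta>0$.

For $x\in(0,a)$, let $\mathcal R_x$ be the defective law of the first return time to $x$ before leaving $[0,a]$. Put $\mathcal U_x=\sum_{j\ge1}\mathcal R_x^{*j}$. Decomposing a path from $x$ to $a$ at its last visit to $x$ and using (2.1), we find
$$
\frac{W^{(q)}(x)}{W^{(q)}(a)}=\Big(1+\int e^{-qt}\,\mathcal U_x(dt)\Big)\frac{\beta}{W^{(q)}(a-x)} .
$$
Also $D'(q)=W^{(q)}*W^{(q)}(a)$. Multiplying by $W^{(q)}(a-x)$, integrating over $x$ and inverting the Laplace transform gives
$$
T(t)\,dt=\beta\int_0^a\mathcal U_x(dt)\,dx.\tag{6.5}
$$
Let $\mathcal R$ and $\mathcal U$ be the corresponding measures for the process on the whole line, and put $t_0=a/(4\mathbf d)$. A path that returns by time $t_0$ stays within $a/4$ of its starting point until it returns. So on $[0,t_0]$ we have $\mathcal R_x=\mathcal R$ and $\mathcal U_x=\mathcal U$ for $x\in(a/4,3a/4)$, while $\mathcal U_x\le\mathcal U$ for all $x$.

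Since $T(0)=n$, (6.5) shows that near $0$ the measure $\mathcal U$ has a density between two positive constants. From $\mathcal R=\mathcal U-\mathcal R*\mathcal U$ and $\mathcal R\le\mathcal U$, the density of $\mathcal R$ is bounded below on some interval $[0,t_1]$. Using $\mathcal U_x\ge\mathcal R_x^{*j}$ in (6.5), we obtain $T>0$ on $(0,jt_1)$ for every $j$. This is (c).

(ii) *Necessity of (b).* We use Landau's theorem: the Laplace transform of a positive measure is singular at its abscissa of convergence. Applied to $T$, it shows that $\lambda_1:=\min_j\operatorname{Re}\lambda_j$ belongs to the list. It is positive because $D>0$ on $[0,\infty)$.

By Landau's theorem again, (2.1) with $y=a$ extends to all $q>-\lambda_1$. So $W^{(q)}>0$ on $[0,a]$ for these $q$, and (2.1) then extends for every $y\le a$. For $x<y$ and $q\in(-\lambda_1,0]$ it gives
$$
0<W^{(q)}(y)\le W^{(q)}(x)/\mathbb P_x(\tau_y^+<\tau_0^-).
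$$
Therefore $V=W^{(-\lambda_1)}$ is nonnegative on $[0,a]$, and it vanishes after its first zero $x_0>0$.

Suppose that $x_0<a$. Inverting the Laplace transform of $V$ gives
$$
\mathbf dV(x)=1+\int_0^x\big(\Pi(x-y,\infty)-\lambda_1\big)V(y)\,dy .
$$
Subtracting the cases $x=x_0$ and $x=a$, we get $\int_0^{x_0}\Pi(x_0-y,a-y]\,V(y)\,dy=0$. Hence $\Pi(0,a)=0$. But then the equation makes $V$ an exponential function on $[0,a]$, a contradiction. So $V>0$ on $[0,a)$, and $D'(-\lambda_1)=V*V(a)>0$. Thus $\lambda_1$ is simple.

Finally, $e^{\lambda_1t}T(t)=T_0(t)+o(1)$ as $t\to\infty$, where $T_0\ge0$ is a trigonometric polynomial with mean $1$. Suppose that $\lambda_1+i\omega$, with $\omega\ne0$, occurs $N\ge1$ times in the list. Then the nonzero nonnegative trigonometric polynomial $T_0(t)(1-\cos\omega t)$ has mean $1-N\le0$, which is impossible. This proves (b).

(iii) *Sufficiency: positivity of $\ell$.* Rescaling space does not change the spectrum, so we may take $a$ as large as we wish. All constants below are independent of large $a$. Put
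$$
Q=\sum_{j\ge0}(-1/a)^jP^{(j)},\qquad E(q)=e^{aq}Q(q),
$$
so that $E'(q)=ae^{aq}P(q)$. The function $E$ satisfies the assumptions of Section 5.4 with $\alpha=1$. We have $Q(q)=\prod_j(q+\rho_j)$, where $\rho_j\to\lambda_j$ as $a\to\infty$ and $\rho_1$ is real. Moreover $\ell(x)=J(x/a,x)$, where
$$
J(s,x)=-\frac1{2\pi i}\int_{\mathcal C}e^{xq}Q(q)^s\,dq .
$$

First let $x\ge1$. Fix $\eta>0$ with $\operatorname{Re}\lambda_j>\lambda_1+2\eta$ for $j\ge2$, and fix $N>\max_j|\operatorname{Im}\lambda_j|$. Deform $\mathcal C$ into the two sides of $[-\rho_1-\eta,-\rho_1]$, together with the boundary of the half-strip $\{\operatorname{Re}q\le-\rho_1-\eta,\ |\operatorname{Im}q|\le N\}$. The segment contributes
$$
\frac{\sin\pi s}{\pi}\,e^{-\rho_1x}\int_0^\eta e^{-xu}|Q(-\rho_1-u)|^s\,du .
$$
For $s\in[0,1]$, the last integral lies between $cx^{-2}$ and $C$.

The remaining contribution and its derivative in $s$ are $O(e^{-(\rho_1+\eta)x})$. It vanishes at $s=0$ and $s=1$, because there $J$ and the contribution of the segment both vanish. So it is $O(\sin(\pi s)\,e^{-(\rho_1+\eta)x})$. Hence there is $x_1\geq1$ such that
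$$
0<J(s,x)\le Cs\,e^{-\rho_1x},\qquad x\ge x_1,\ 0<s<1.\tag{6.6}
$$

Now let $x\le x_1$. Integrate by parts and substitute $q=\zeta/x$, with $\zeta$ on a fixed contour. This gives
$$
\begin{aligned}
J(s,x)&=\frac sx\,x^{-ns}\,\frac1{2\pi i}\int e^\zeta\sum_j\frac1{\zeta+x\rho_j}\prod_j(\zeta+x\rho_j)^s\,d\zeta\\
&=\frac sx\,x^{-ns}\Big(\sum_je^{-\rho_jx}+O(s)\Big).
\end{aligned}
$$
The last sum converges uniformly on $[0,x_1]$ to $T$, which is positive there. Put $s=x/a$ and combine this with (6.6). For large $a$ we obtain
$$
0<\ell(x)\le\frac Ca\,e^{-2\lambda_1x/3}\ \text{ on }(0,a),\qquad\ell(x)=\frac{n+O(\sqrt x)}a\ \text{ on }(0,1].\tag{6.7}
$$

(iv) *Sufficiency: normalization.* By (6.7), the function $\psi_1$ of Lemma 5.4 can be written as
$$
\psi_1(\theta)=b_0+b\theta-\int_0^a(1-e^{-\theta x})\frac{\ell(x)}x\,dx .
$$
Again by (6.7), the integral equals $(n/a)\log\theta+O(1/a)$, uniformly in $\theta\ge1$. On the other hand, inverting $q+a^{-1}\log Q(q)$ gives $\psi_*(\theta)=\theta-(n/a)\log\theta+o(1)$ as $\theta\to\infty$.

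So $b=1$ and $b_0=O(1/a)$. One more use of (6.7) yields
$$
\psi_1(-\lambda_1/2)=-\lambda_1/2+O(1/a)<0 .
$$
Lemma 5.4, with $\theta_1=-\lambda_1/2$ and $\lambda_0=0$, now provides a process for which $W^{(q)}(a)$ is a constant multiple of $e^{aq}P(q)$. ∎

### 6.4. Proof of Theorem 4.4

(i) Put $b=\pi/\sin(\pi/\alpha)$ and
$$
H(q)=\prod_{n\ge1}\Big(1+\frac q{(bn)^\alpha}\Big).
$$
The theory of canonical products with regularly distributed zeros [14, Chapters I and II] gives the following.

- $\log H(q)\sim q^{1/\alpha}$ uniformly in each sector $|\arg q|\le\omega<\pi$.
- $\log|H(q)|\le\big(\cos(\alpha^{-1}\arg q)+o(1)\big)|q|^{1/\alpha}$ uniformly for $|\arg q|\le\pi$.
- $u^{-1/\alpha}\log|H(-u)|\to\cos(\pi/\alpha)<0$ as $u\to\infty$ outside a set of density zero.

Take $a=1$ and $E(q)=qH(q+L)$, where $L\ge2$. This function satisfies the assumptions of Section 5.4. Let $n(u)=\lfloor u^{1/\alpha}/b\rfloor$. Collapsing $\mathcal C$ onto the negative half-line gives $\pi\ell(x)=I_1+I_2$, where
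$$
\begin{aligned}
I_1&=\sin(\pi x)\int_0^L\big(uH(L-u)\big)^x\,du,\\
I_2&=\int_0^\infty(L+u)^x|H(-u)|^x\sin\big(\pi x(1+n(u))\big)\,du .
\end{aligned}
$$
Clearly $I_1>0$ for $x\in(0,1)$.

(ii) Substitute $u=x^{-\alpha}v$ in $I_2$. The ratio $(L+x^{-\alpha}v)/(L+x^{-\alpha})$ lies between $1$ and $v$, and $|H(-x^{-\alpha}v)|^x\le Ce^{-cv^{1/\alpha}}$. By dominated convergence, as $x\downarrow0$ and uniformly in $L$,
$$
\frac{x^\alpha I_2}{(L+x^{-\alpha})^x}\to\operatorname{Im}\int_0^\infty\exp\big(v^{1/\alpha}e^{i\pi/\alpha}\big)dv=\Gamma(\alpha+1)\sin\big((\alpha-1)\pi\big)>0 .
$$
So $\ell>0$ on $(0,x_0]$ for some $x_0\in(0,1)$ that does not depend on $L$.

For $x\in[x_0,1)$ we use $|\sin(j\pi x)|\le j\sin(\pi x)$. It gives
$$
|I_2|\le CL\sin(\pi x),\qquad\text{while}\qquad I_1\ge H(L-2)^{x_0}\sin(\pi x).
$$
Since $H$ grows faster than any power, $\ell>0$ on $(0,1)$ when $L$ is large. By (5.9), $\ell$ is continuous and $\ell(1)=0$.

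(iii) Apply Lemma 5.4 with $\theta_1=0$ and $\lambda_0=\psi_1(0)$. We obtain a process with $\psi(\theta)\sim\theta^\alpha$, with Lévy density $\ell(x)/x$ on $(0,1)$, and with $W^{(q)}(1)=E'(q+\lambda_0)$.

The function $E$ has order less than one, and its zeros are real and simple. By Laguerre's theorem, the zeros of $E'$ are real and simple, and they interlace those of $E$. Hence $\lambda_n\sim(bn)^\alpha$. ∎

## Appendix A. Proof of Lemma 5.1

Let $f\in\mathcal F$, and write
$$
f'(\theta)=m_0+m_1\theta+\int(1-e^{-\theta y})\,N(dy),\qquad m_0,m_1\ge0 .
$$
On $(0,\infty)$ the derivative is nonnegative, nondecreasing and concave. So $f(u)\le uf'(u)\le2f(u)$ for $u>0$, and hence $u\le f(u)\le u^2$ for $u\ge1$.

For $\zeta\in\overline{\mathbb H}$ we have $|1-e^{-\zeta}|\le3(1-e^{-|\zeta|})$. Thus
$$
|f'(\theta)|\le3f'(|\theta|)\le6f(|\theta|)/|\theta|,\qquad\text{and}\qquad|f'(\theta)|\le6\ \text{ for }|\theta|\le1 .
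$$
Compactness follows from the Arzelà–Ascoli theorem, since pointwise limits of Bernstein functions are Bernstein functions.

We have $\operatorname{Re}f'\ge0$ on $\overline{\mathbb H}$, which gives $\operatorname{Im}f(i\xi)\ge0$ for $\xi\ge0$. Suppose that $f(\theta_1)=f(\theta_2)$ with $\theta_1\ne\theta_2$. Then $\operatorname{Re}f'$ vanishes on the segment joining these points. This forces $m_0=0$. It also forces $N=0$, since otherwise the real part of the integral vanishes only on a discrete set. So $f(\theta)=\theta^2$.

In particular $f(\theta)\ne0$ for $\theta\ne0$. By compactness, $|f(\theta)|\ge c$ for all $f\in\mathcal F$ and $|\theta|=1$. Applying this to $f(u\,\cdot)/f(u)\in\mathcal F$ yields $|f(\theta)|\ge cf(|\theta|)$ on $\overline{\mathbb H}$. Both inequalities in (5.1) follow. ∎

## Appendix B. Proof of Lemma 5.3

Move the contribution of the atom at $x$ to the left side. Since $m$ is bounded,
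$$
|H(x)|\le C_1|h(x)|+C_1\int_{[0,x)}|H|\,d\mu .
$$
We iterate this inequality. The set $\{y_1<\dots<y_j\}\subset[0,a]^j$ has $\mu^{\otimes j}$-measure at most $\mu[0,a]^j/j!$. The remainder therefore tends to zero, and
$$
|H(x)|\le C_1|h(x)|+C_1^2e^{C_1\mu[0,a]}\int_{[0,x)}|h|\,d\mu .\qquad ∎
$$

## References

[1] J. Bertoin. Exponential decay and ergodicity of completely asymmetric Lévy processes in a finite interval. *Ann. Appl. Probab.* 7 (1997).

[2] R. M. Blumenthal and R. K. Getoor. The asymptotic distribution of the eigenvalues for a class of Markov operators. *Pacific J. Math.* 9 (1959).

[3] M. Boyle and D. Handelman. The spectra of nonnegative matrices via symbolic dynamics. *Ann. of Math.* 133 (1991).

[4] S. A. Buterin. Inverse spectral reconstruction problem for the convolution operator perturbed by a one-dimensional operator. *Math. Notes* 80 (2006).

[5] S. A. Buterin. On an inverse spectral problem for a convolution integro-differential operator. *Results Math.* 50 (2007).

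[6] L. Hörmander. *The Analysis of Linear Partial Differential Operators I.* Springer, 1983.

[7] M. Ignatyev. On an inverse spectral problem for the convolution integro-differential operator of fractional order. *Results Math.* 73 (2018).

[8] K. Kaleta, M. Kwaśnicki and J. Małecki. Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval. *J. Math. Anal. Appl.* 439 (2016).

[9] A. Kuznetsov and M. Kwaśnicki. Spectral analysis of stable processes on the positive half-line. *Electron. J. Probab.* 23 (2018).

[10] A. Kuznetsov, A. E. Kyprianou and V. Rivero. The theory of scale functions for spectrally negative Lévy processes. In *Lévy Matters II*, Springer, 2012.

[11] M. Kwaśnicki. Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach. arXiv:2212.11390.

[12] T. J. Laffey. A constructive version of the Boyle–Handelman theorem on the spectra of nonnegative matrices. arXiv:1005.0929.

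[13] T. J. Laffey, R. Loewy and H. Šmigoc. Power series with positive coefficients arising from the characteristic polynomials of positive matrices. arXiv:1205.1933.

[14] B. Ya. Levin. *Distribution of Zeros of Entire Functions.* American Mathematical Society, 1980.

[15] B. Li and Z. Palmowski. Fluctuations of Omega-killed spectrally negative Lévy processes. *Stochastic Process. Appl.* 128 (2018).

[16] B. Li and X. Zhou. Local times for spectrally negative Lévy processes. *Potential Anal.* 52 (2020).

[17] K. Noba and J.-L. Pérez. Fluctuation theory for spectrally negative Lévy processes killed by additive functionals. arXiv:2604.19924.

[18] M. R. Pistorius. On exit and ergodicity of the spectrally one-sided Lévy process reflected at its infimum. *J. Theoret. Probab.* 17 (2004).

[19] A. Yu. Popov and A. M. Sedletskii. Distribution of roots of Mittag-Leffler functions. *J. Math. Sci.* 190 (2013).

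[20] B. Simon. A new approach to inverse spectral theory, I. Fundamental formalism. *Ann. of Math.* 150 (1999).

[21] H. Widom. Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index. *Oper. Theory Adv. Appl.* 48 (1990).
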